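\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{indentfirst}

\title{Integral preserving discretization of\\ non-abelian Toda lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}

\newtheorem{proposition}{\sc Proposition}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{remark}{\sc Remark}
\newtheorem{example}{\sc Example}
\newtheorem{definition}{\sc Definition}
\newtheorem{lemma}{\sc Lemma}

\begin{document}

\maketitle
\begin{abstract}
Smirnov proved that Habibullin's semi-discrete Toda lattices keep the characteristic integrals of the continuous ones and are Darboux integrable. These lattices correspond to the principal grading of a simple Lie algebra. We extend this theorem to the non-abelian Toda systems of Leznov and Saveliev, for all gradings of all simple Lie algebras. For each of them we construct explicit semi-discrete and purely discrete analogs with periodic coefficients that preserve the integrals and are Darboux integrable. For gradings defined by integral $\mathfrak{sl}_2$-embeddings we describe all semi-discrete systems that preserve the integrals; in particular, Habibullin's discretization is unique up to the ordering of simple roots. We show that the discretization can be chosen autonomous for all such embeddings in types $A$, $C$, $G_2$, $F_4$ and $E_6$, and that this is impossible for a certain embedding into $\mathfrak{so}_{17}$.
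\end{abstract}

\section{Introduction}

The Cartan matrix $(a_{ij})$ of a simple Lie algebra defines the two-dimensional Toda lattice
\begin{equation}
\label{toda}
u^i_{xy}=\exp\Big(\sum_{j=1}^r a_{ij}u^j\Big),\quad i=1,\dots,r,
\end{equation}
which is Darboux integrable~\cite{ShJa,LS}. Habibullin, Zheltukhina and Sakieva~\cite{HZhS} suggested discretizing Darboux integrable equations in such a way that their $y$-integrals become, without any change, $n$-integrals of the semi-discrete equation. For~(\ref{toda}) this principle led in~\cite{HZY} to the system
\begin{equation}
\label{hab}
u^i_{n+1,x}-u^i_{n,x}=\exp\Big(\sum_{j<i}a_{ij}u^j_n+u^i_n+u^i_{n+1}+\sum_{j>i}a_{ij}u^j_{n+1}\Big).
\end{equation}
Its Darboux integrability was established first in rank two~\cite{HZY} and for the series $A$ and $C$~\cite{Sm15}. Smirnov~\cite{Sm23} then proved for all simple Lie algebras that~(\ref{hab}) preserves the $y$-integrals of~(\ref{toda}) and is Darboux integrable.

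Lattice~(\ref{toda}) is the abelian member of a much larger family of Darboux integrable systems, introduced by Leznov and Saveliev~\cite{LS,RS}. Given a grading $\g=\bigoplus\g_k$ and elements $e\in\g_1$, $f\in\g_{-1}$, the {\it non-abelian Toda system} is
\begin{equation}
\label{nat}
\left(\gamma_x\gamma^{-1}\right)_y=[\gamma e\gamma^{-1},f],
\end{equation}
where $\gamma$ takes values in the group $G_0$ with Lie algebra $\g_0$. When $e$ and $f$ belong to an $\mathfrak{sl}_2$-triple that defines the grading, the integrals of~(\ref{nat}) form a classical $W$-algebra~\cite{FORTW,NR}. Discrete Toda lattices with values in an associative algebra are known~\cite{Ni,BRRS}; they correspond to gradings of $\mathfrak{gl}_N$ with blocks of equal size. We know of no integral preserving discretization for general gradings.

It has been conjectured that every Darboux integrable system has a Darboux integrable semi-discrete analog with the same integrals. This conjecture is discussed by Zheltukhin and Zheltukhina in~\cite{ZZ}, where semi-discrete systems sharing the integrals of~(\ref{toda}) are found for $r=2$ by direct calculation. In this paper we obtain three results on this problem.

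\begin{enumerate}
\item Every system~(\ref{nat}) has an explicit integral preserving and Darboux integrable discretization, given by formula~(\ref{expl}). Its coefficients are periodic in $n$, and its solutions converge to those of~(\ref{nat}). The second variable can be discretized too, again preserving the integrals (Theorems~\ref{thmain}--\ref{thpd}).
\item For integral $\mathfrak{sl}_2$-embeddings, our general construction gives {\it all} semi-discrete hyperbolic systems that share the integrals of~(\ref{nat}). For~(\ref{toda}) the only non-degenerate ones are the systems~(\ref{hab}) (Theorems~\ref{thclass} and~\ref{thuniq}).
\item The dependence on $n$ can be removed for all integral $\mathfrak{sl}_2$-embeddings in types $A$, $C$, $G_2$, $F_4$, $E_6$. It cannot be removed in general (Theorems~\ref{thaut} and~\ref{thno}).
\end{enumerate}
The theorem of~\cite{Sm23} on the lattices~(\ref{hab}) is a special case of Theorem~\ref{thmain}, whose proof is the same for all root systems.

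We use several known ideas. Characteristic integrals are treated as gauge invariants~\cite{DS,FORTW} and as invariants of a unipotent group acting on jets~\cite{FF}. The second family of integrals comes from a dressing action in the sense of~\cite{STS}. For the principal grading, the Bruhat cells of Coxeter elements that arise below are those of the difference Drinfeld--Sokolov reduction~\cite{SS}, and our elementary step is the Riccati transformation of Miura opers~\cite{MV}.

Section~\ref{sint} contains the definitions and describes the integrals of~(\ref{nat}). Semi-discrete and purely discrete analogs are constructed in Sections~\ref{sdisc} and~\ref{spd}. Section~\ref{sclass} is devoted to the classification, and Section~\ref{saut} to autonomous discretizations.

\section{Darboux integrability and gauge transformations}\label{sint}

Let $G$ be a connected complex reductive matrix group with simply connected commutator subgroup. Let $e_i,h_i,f_i$, $i=1,\dots,r$, be Chevalley generators in its Lie algebra $\g$, with $[h_j,e_i]=a_{ij}e_i$. A set $S$ of {\it marked} nodes of the Dynkin diagram defines a grading: $\deg e_i=-\deg f_i$ equals $1$ for $i\in S$ and $0$ otherwise. Graded components of $\xi\in\g$ are denoted by $\xi_0$, $\xi_{>0}$, etc. Let $G_0$, $N_\pm$ and $P_\pm=G_0N_\pm$ be the connected subgroups with Lie algebras $\g_0$, $\n_\pm=\bigoplus_{\pm k>0}\g_k$ and $\p_\pm$. For $g\in N_-G_0N_+$ we write $[g]_0$ for the middle factor. The map
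$$
\pi\colon N_+\to\g_1,\quad\pi(B)=(\log B)_1,
$$
is a homomorphism.

The algebras $\n_\pm$ are generated by $\g_{\pm1}$. The space $\g_1$ is a sum of pairwise non-isomorphic irreducible $G_0$-modules $\g_1^i\ni e_i$, $i\in S$, and similarly for $\g_{-1}$; moreover, $[\g_1^i,\g_{-1}^j]=0$ for $i\ne j$. We assume that all components of $e$ and $f$ in these decompositions are non-zero. Then {\it the orbits $G_0\cdot e$ and $G_0\cdot f$ span $\g_1$ and $\g_{-1}$}.

No generality is lost in this setting. In an arbitrary grading, the nodes of degree greater than $1$, and the nodes at which a component of $e$ or $f$ vanishes, can be deleted without changing~(\ref{nat}). If all nodes are marked, $e=\sum e_i$, $f=\sum f_i$ and $\gamma=\exp\sum u^ih_i$, then~(\ref{nat}) becomes~(\ref{toda}).

Put $J=\gamma_x\gamma^{-1}$. A {\it $y$-integral} of~(\ref{nat}) is a meromorphic function of finitely many variables $\gamma,J,J_x,\dots$ whose total $y$-derivative vanishes on solutions. Consider a semi-discrete hyperbolic system
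\begin{equation}
\label{gen}
J_{n+1}-J_n=F_n(x,\gamma_n,\gamma_{n+1},J_n),\quad J_n=\gamma_{n,x}\gamma_n^{-1},
\end{equation}
with locally defined holomorphic $F_n$. Its {\it $n$-integral} is a function of $\gamma_n,J_n,J_{n,x},\dots$ that is unchanged by the shift of $n$. Its {\it $x$-integral} is a locally defined function of $n,\gamma_n,\dots,\gamma_{n+d}$ with zero total $x$-derivative.

\begin{definition}
\rm
A family of $\rho=\dim G_0$ integrals is {\it complete} if its Jacobian with respect to the highest derivatives (respectively, the highest shifts) of the coordinates of $\gamma$ is not identically zero. A system with complete families in both directions is {\it Darboux integrable}.
\end{definition}

All complete families in this paper come from the following lemma.

\begin{lemma}\label{stab}
Let $Y_1,Y_2,\dots$ be connected complex manifolds of dimension $\rho$. Suppose that a finite-dimensional Lie algebra $\n$ acts by vector fields on each product $Y_1\times\dots\times Y_d$, compatibly with the projections that forget the last factor. Then for some $d\leqslant\dim\n+1$ there are, near a generic point, $\rho$ invariants with non-zero Jacobian with respect to $Y_d$. For a rational action of an algebraic group they can be chosen rational.
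\end{lemma}

{\bf Proof}. Let $o_d$ be the dimension of a generic orbit in the $d$-fold product. Since $0=o_0\leqslant o_1\leqslant\dots\leqslant\dim\n$, we have $o_d=o_{d-1}$ for some $d\leqslant\dim\n+1$. For this $d$ the tangent space to a generic orbit meets $TY_d$ trivially, so its annihilator restricts onto $T^*Y_d$. By the Frobenius theorem, the annihilator is spanned by differentials of invariants. In the algebraic case rational invariants suffice, because the transcendence degree of their field equals the codimension of a generic orbit~\cite{Ro}. $\Box$

\medskip
The gauge transform of $A(x)\in\g$ by $B(x)\in N_+$ is $A^B=B_xB^{-1}+BAB^{-1}$. Comparing graded components, we see that $(f+J)^B=f+\tilde J$ with $\tilde J(x)\in\g_0$ if and only if
\begin{equation}
\label{gauge}
B_xB^{-1}=-\left(B(f+J)B^{-1}\right)_{>0},\qquad\tilde J=J+[\pi(B),f].
\end{equation}
For a formal series $J$ and a given $B(0)$ the first equation has a unique formal solution. Its $k$-th Taylor coefficient is a polynomial in $B(0)$ and in the coefficients of $J$ of order less than $k$. By uniqueness, $(B(0),J)\mapsto\tilde J$ is a group action. Thus $N_+$ acts algebraically on the spaces $\g_0^d$ of jets $(J,J_x,\dots,\partial_x^{d-1}J)$, compatibly with the projections.

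\begin{proposition}\label{propy}
The $y$-integrals of~(\ref{nat}) are exactly the $N_+$-invariant meromorphic functions of the jets of $J$. They include a complete family of rational functions.
\end{proposition}

{\bf Proof}. A $y$-integral $I$ does not depend on $\gamma$, as the coefficient of $\gamma_y$ in $D_yI$ shows. Linearize~(\ref{gauge}) at $B=1$: an element $\eta(0)\in\g_1$ acts by the variation $[\eta,f]$ of $J$, where $\eta_x=[J,\eta]$. The function $\eta=\gamma e\gamma^{-1}$ satisfies this equation, so $D_yI$ is the derivative of $I$ along the generator $\gamma e\gamma^{-1}$. These elements span $\g_1$ and hence generate $\n_+$. The second claim follows from Lemma~\ref{stab}. $\Box$

\section{Integral preserving discretization}\label{sdisc}

The group $P_+$ is an open subset of $N_-\backslash G$, so $N_-$ acts on it locally. Explicitly, for $M\in P_+$ and $K\in N_-$ close to $1$ there is a unique $K'\in N_-$ with $K'MK^{-1}\in P_+$. This {\it dressing action} extends to sequences:
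\begin{equation}
\label{dress}
(M_n,M_{n+1},\dots)\mapsto(K_{n+1}M_nK_n^{-1},\,K_{n+2}M_{n+1}K_{n+1}^{-1},\dots).
\end{equation}
Here $K_n$ is the acting element, and $K_{n+1},K_{n+2},\dots$ are determined successively.

The vector field $X_\xi$ of $\xi\in\n_-$ on $P_+$ is $\dot M=(M\xi M^{-1})_{<0}M-M\xi$. In the coordinates $M=\lambda^{-1}\beta$, where $\lambda\in G_0$ and $\beta\in N_+$, it reads
\begin{equation}
\label{field}
\dot\lambda\lambda^{-1}=(\beta\xi\beta^{-1})_0,\qquad\dot\beta\beta^{-1}=-(\beta\xi\beta^{-1})_{>0}.
\end{equation}
For $\xi\in\g_{-1}$ we have $(\beta\xi\beta^{-1})_0=[\pi(\beta),\xi]$ and $(M\xi M^{-1})_{<0}=\lambda^{-1}\xi\lambda$.

\begin{definition}
\rm
A holomorphic map $b$ from a domain in $G_0$ to $N_+$ is {\it admissible} if all fields $X_\xi$, $\xi\in\n_-$, are tangent to its graph $\Sigma=\{\lambda^{-1}b(\lambda)\}\subset P_+$.
\end{definition}

It suffices to check this for $\xi\in\g_{-1}$. To a sequence of admissible maps $b_n$ with graphs $\Sigma_n$ we assign the semi-discrete system
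\begin{equation}
\label{sd}
J_{n+1}-J_n=\left[\gamma_nE_n(\lambda_n)\gamma_n^{-1},f\right],\qquad\lambda_n=\gamma_n^{-1}\gamma_{n+1},\quad E_n=\pi\circ b_n.
\end{equation}
Put $M_n=\lambda_n^{-1}b_n(\lambda_n)$ and $\xi_n=\gamma_n^{-1}f\gamma_n\in\g_{-1}$.

\begin{theorem}\label{thmain}
For any sequence of admissible maps, every $y$-integral of~(\ref{nat}) is an $n$-integral of~(\ref{sd}). The $x$-integrals of~(\ref{sd}) are exactly the invariants of the action~(\ref{dress}) on the products $\Sigma_n\times\dots\times\Sigma_{n+d-1}$. System~(\ref{sd}) is Darboux integrable.
\end{theorem}

{\bf Proof}. System~(\ref{sd}) is equivalent to $\lambda_{n,x}\lambda_n^{-1}=[E_n(\lambda_n),\xi_n]$. The vectors $M_{n,x}$ and $X_{\xi_n}(M_n)$ are therefore tangent to the graph $\Sigma_n$ and have the same $\lambda$-component. Hence they coincide:
\begin{equation}
\label{lax}
M_{n,x}=\xi_{n+1}M_n-M_n\xi_n.
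\end{equation}
In terms of $B_n=\gamma_{n+1}M_n\gamma_n^{-1}=\gamma_nb_n(\lambda_n)\gamma_n^{-1}\in N_+$ this equation reads
\begin{equation}
\label{laxb}
B_{n,x}=(f+J_{n+1})B_n-B_n(f+J_n),
\end{equation}
that is, $(f+J_n)^{B_n}=f+J_{n+1}$. So at every point $x$ the jets of $J_n$ and $J_{n+1}$ lie in one $N_+$-orbit. Proposition~\ref{propy} now gives the first claim and a complete family of $n$-integrals.

Write an $x$-integral $I$ as a function of $\gamma_n,\lambda_n,\dots,\lambda_{n+d-1}$. The derivatives $\lambda_{k,x}$ do not involve $J_n$, so the coefficient of $J_n$ in $D_xI$ shows that $I$ does not depend on $\gamma_n$. By~(\ref{lax}), $D_x$ acts on such functions as the generator $\xi_n$ of the action~(\ref{dress}). When $\gamma_n$ runs over an open set, the elements $\xi_n$ span $\g_{-1}$, which generates $\n_-$. This proves the second claim. Lemma~\ref{stab} yields a complete family of $x$-integrals. $\Box$

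\begin{remark}
\rm
Let $v$ be an $N_-$-fixed vector in a representation of $G$ and let $\varphi$ be an $N_-$-fixed covector. Then $\langle\varphi,M_{n+d-1}\cdots M_nv\rangle$ is an explicit $x$-integral.
\end{remark}

It remains to find enough admissible maps. For $i\in S$ choose a character $\chi_i$ of $G_0$ whose differential $\omega_i$ satisfies $\omega_i(h_j)=\delta_{ij}$.

\begin{proposition}\label{propel}
Let $i\in S$ and $\eta\in G_0\cdot e_i$. Then the map $b(\lambda)=\exp(\chi_i(\lambda)\eta)$ is admissible on the whole group $G_0$.
\end{proposition}

{\bf Proof}. We claim that
$$
[\eta,[\eta,\xi]]=-2\,\omega_i([\eta,\xi])\,\eta\quad\hbox{for all }\xi\in\g_{-1}.
$$
By equivariance we may take $\eta=e_i$. For $\xi=f_i$ both sides equal $-2e_i$. If $\xi$ is a root vector of another root $-\alpha$, then both sides vanish, since $2\alpha_i-\alpha$ has coefficients of both signs and $\omega_i$ vanishes on root vectors. Therefore at $\beta=\exp(t\eta)$ the field~(\ref{field}) is
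\begin{equation}
\label{ric}
\dot\lambda\lambda^{-1}=t[\eta,\xi],\qquad\dot t=t^2\omega_i([\eta,\xi]).
\end{equation}
It preserves the ratio $t/\chi_i(\lambda)$. $\Box$

\medskip
The orbit $G_0\cdot e_i$ is a cone that spans $\g_1^i$. Hence we can write
$$
e=\eta_1+\dots+\eta_p,\qquad\eta_k\in G_0\cdot e_{i_k},\quad p\leqslant\dim\g_1.
$$
Extend $\eta_k$ and $i_k$ periodically to all integers. We arrive at the system
\begin{equation}
\label{expl}
\gamma_{n+1,x}\gamma_{n+1}^{-1}-\gamma_{n,x}\gamma_n^{-1}=\eps\,\frac{\chi_{i_n}(\gamma_{n+1})}{\chi_{i_n}(\gamma_n)}\left[\gamma_n\eta_n\gamma_n^{-1},f\right].
\end{equation}
The step $\eps$ can be introduced for any admissible map $b$. Let $b^\eps$ be its composition with the automorphism that multiplies $\g_k$ by $\eps^k$. Then $b^\eps$ is admissible, and $\pi\circ b^\eps=\eps\,\pi\circ b$. The dressing invariants, as functions of $\lambda_n,\lambda_{n+1},\dots$, do not depend on $\eps\ne0$.

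\begin{theorem}\label{thconv}
For every system~(\ref{nat}), system~(\ref{expl}) preserves its $y$-integrals and has complete families of rational integrals in both directions. Let $\gamma(x,y)$ be a holomorphic solution of~(\ref{nat}) near the origin. Let $\gamma_n(x)$, $n\geqslant0$, be the solution of~(\ref{expl}) with $\gamma_0(x)=\gamma(x,0)$ and $\gamma_n(0)=\gamma(0,n\eps/p)$. Then
$$
\gamma_n(x)=\gamma(x,n\eps/p)+O(\eps)
$$
uniformly for $(x,n\eps/p)$ in a neighbourhood of the origin.

The same convergence holds for the system~(\ref{sd}) built from $b_n^\eps$, where $b_n$ is any $p$-periodic sequence of admissible maps defined near $1$ with $E_1(1)+\dots+E_p(1)=e$.
\end{theorem}

{\bf Proof}. The graphs in Proposition~\ref{propel} are algebraic, so the dressing action on their products is rational. The first claim follows from Theorem~\ref{thmain} and Lemma~\ref{stab}.

For the convergence we adapt the integration method of~\cite{LS}. Define $K_n(x)\in N_-$ by $K_{n,x}=\xi_nK_n$, $K_n(0)=1$. By~(\ref{lax}), $M_n(x)=K_{n+1}M_n(0)K_n^{-1}$. Put $R_n=M_{n-1}(0)\cdots M_0(0)$. Then $R_nK_0^{-1}=K_n^{-1}M_{n-1}(x)\cdots M_0(x)$, and the middle factor of the right-hand side is $\gamma_n^{-1}\gamma_0$. Thus
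\begin{equation}
\label{sol}
\gamma_n(x)=\gamma_0(x)\left[R_nK_0(x)^{-1}\right]_0^{-1}.
\end{equation}

System~(\ref{nat}) is the compatibility condition of
$$
\Phi_x=\gamma^{-1}f\gamma\,\Phi,\qquad\Phi_y=(e-\gamma^{-1}\gamma_y)\Phi.
$$
Let $\Phi(0,0)=1$ and $R(y)=\Phi(0,y)$. Then $\Phi(x,y)$ belongs both to $N_-R(y)$ and to $\gamma(x,y)^{-1}\gamma_0(x)N_+K_0(x)$. So $\gamma(x,y)$ is given by~(\ref{sol}) with $R(y)$ in place of $R_n$. Since
$$
M_n(0)=1+\eps E_n(1)-\frac{\eps}{p}\,(\gamma^{-1}\gamma_y)(0,n\eps/p)+O(\eps^2),
$$
a product of $p$ consecutive factors is, up to $O(\eps^2)$, one Euler step for the linear equation on $R$. Hence $R_n=R(n\eps/p)+O(\eps)$.

The right-hand side of~(\ref{sol}) is therefore holomorphic in a fixed disc and differs there from $\gamma(x,n\eps/p)$ by $O(\eps)$. In particular, $\lambda_n=1+O(\eps)$ stays in the domain of $b_n$. By analytic continuation, (\ref{sol}) solves the semi-discrete system in the whole disc. $\Box$

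\begin{example}
\rm
For $G=GL_N$ the set $e+\p_-$ is stable under left and right multiplication by $N_-$. Hence $b(\lambda)=1+\lambda e$ is admissible. For every grading we get the autonomous system $J_{n+1}-J_n=[\gamma_{n+1}e\gamma_n^{-1},f]$.
\end{example}

\begin{example}
\rm
The grading of $\mathfrak{sp}_{2N}$ with $G_0=GL_N$ gives the equation $(\Gamma_x\Gamma^{-1})_y=\Gamma\Gamma^T$. Dressing preserves the upper right block $Q$ of $M$, so the condition $Q+Q^T=2$ defines an admissible map near $\lambda=1$. The corresponding autonomous system is
$$
\Gamma_{n+1}^{-1}Z_n\Gamma_n^{-T}+\Gamma_n^{-1}Z_n\Gamma_{n+1}^{-T}=2,\qquad Z_n=\Gamma_{n+1,x}\Gamma_{n+1}^{-1}-\Gamma_{n,x}\Gamma_n^{-1}.
$$
\end{example}

\section{Purely discrete lattices}\label{spd}

Following the principle of~\cite{GHY}, we now discretize $x$ so that the $x$-integrals of~(\ref{sd}) are preserved. Let $\tau$ be the anti-involution of $G$ that fixes the maximal torus and exchanges $e_i$ with $f_i$. Let $b_n$ be admissible maps, and let $\bar b_m$ be $N_-$-valued maps such that $\lambda\mapsto\bar b_m(\lambda^\tau)^\tau$ is admissible. Then $\bar\Sigma_m=\{\bar b_m(\mu)\mu^{-1}\}\subset P_-\subset G/N_+$ is locally invariant under the left action of $N_+$.

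Put $\lambda_{n,m}=\gamma_{n,m}^{-1}\gamma_{n+1,m}$ and $\mu_{n,m}=\gamma_{n,m+1}\gamma_{n,m}^{-1}$, and consider the lattice
\begin{equation}
\label{pd}
\gamma_{n+1,m}\,\gamma_{n+1,m+1}^{-1}\,\gamma_{n,m+1}\,\gamma_{n,m}^{-1}=\left[\gamma_{n,m}\,b_n(\lambda_{n,m})\,\gamma_{n,m}^{-1}\;\bar b_m(\mu_{n,m})\right]_0.
\end{equation}
Its $m$-integrals are functions of $n,\gamma_{n,m},\dots,\gamma_{n+d,m}$ that are unchanged by the shift of $m$; $n$-integrals are defined symmetrically. The next theorem is local: we fix the germs of integrals under consideration and rescale $b_n$, $\bar b_m$ by sufficiently small steps.

\begin{theorem}\label{thpd}
Every $x$-integral of~(\ref{sd}) is an $m$-integral of~(\ref{pd}). Lattice~(\ref{pd}) is Darboux integrable.
\end{theorem}

{\bf Proof}. Let $M_{n,m}\in\Sigma_n$ and $\bar M_{n,m}\in\bar\Sigma_m$ be the points with coordinates $\lambda_{n,m}$ and $\mu_{n,m}$. Put $K_{n,m}=\gamma_{n,m+1}^{-1}\bar M_{n,m}^{-1}\gamma_{n,m}\in N_-$. Equation~(\ref{pd}) says that
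$$
M_{n,m}\gamma_{n,m}^{-1}\bar M_{n,m}=g_-\,\gamma_{n+1,m+1}^{-1}\,g_+,\qquad g_\pm\in N_\pm.
$$
Hence $M_{n,m}K_{n,m}^{-1}=g_-\cdot(\gamma_{n+1,m+1}^{-1}g_+\gamma_{n,m+1})$. The factor in parentheses is the dressing of $M_{n,m}$ by $K_{n,m}$, so it lies in $\Sigma_n$. Its $G_0$-part is $\lambda_{n,m+1}^{-1}$, so it equals $M_{n,m+1}$. Symmetrically, $\gamma_{n+1,m}g_-\gamma_{n+1,m+1}^{-1}=\bar M_{n+1,m}$, that is, $g_-=K_{n+1,m}^{-1}$. Therefore
$$
M_{n,m+1}=K_{n+1,m}M_{n,m}K_{n,m}^{-1}.
$$
The shift of $m$ is thus a transformation~(\ref{dress}). Theorem~\ref{thmain} gives the first claim and a complete family of $m$-integrals. The substitution $\gamma_{n,m}\mapsto\gamma_{m,n}^\tau$ turns~(\ref{pd}) into a lattice of the same form, which gives a complete family of $n$-integrals. $\Box$

\begin{example}
\rm
Take $b_n$ as in~(\ref{expl}). Decompose $f=\zeta_1+\dots+\zeta_q$ with $\zeta_m\in G_0\cdot f_{j_m}$, extend periodically, and put $\bar b_m(\mu)=\exp(-\bar\eps\chi_{j_m}(\mu)\zeta_m)$. Integration of~(\ref{ric}) shows that the right-hand side of~(\ref{pd}) equals
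$$
\exp\left(\frac{\log(1-\kappa)}{\kappa}\,C\right),\quad C=\eps\bar\eps\,\chi_{i_n}(\lambda_{n,m})\chi_{j_m}(\mu_{n,m})\left[\gamma_{n,m}\eta_n\gamma_{n,m}^{-1},\zeta_m\right],
$$
where $\kappa=\omega_{i_n}(C)$. This lattice is rational, and its integrals can be chosen rational, so the steps need not be small. Summing over a period in $m$ and letting $\bar\eps\to0$, we recover~(\ref{expl}).
\end{example}

\section{Classification of integral preserving discretizations}\label{sclass}

From now on $\g$ is simple and the data of~(\ref{nat}) come from an {\it integral $\mathfrak{sl}_2$-embedding}. This means that $(e,h,f)$ is an $\mathfrak{sl}_2$-triple and $\ad h$ acts on $\g_k$ as $2k$. Then $\ad f$ is injective on $\n_+$, and the orbits $G_0\cdot e\subset\g_1$ and $G_0\cdot f\subset\g_{-1}$ are open. Up to constant shifts of $u^i$, lattice~(\ref{toda}) corresponds to the principal embedding.

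We need the Drinfeld--Sokolov lemma~\cite{DS,FORTW}: {\it for every $A(x)\in f+\p_+$ there is a unique $U(x)\in N_+$ such that $A^U=f+W$ with $W(x)\in\ker\ad e$; both $U$ and $W$ are differential polynomials in $A$}. For $A=f+J$ we denote them by $U[J]$ and $W[J]$. By Proposition~\ref{propy}, the components of $W[J]$ are $y$-integrals.

\begin{theorem}\label{thclass}
Suppose that the components of $W[J_n]$ are $n$-integrals of a system~(\ref{gen}). Then locally this system has the form~(\ref{sd}) with admissible maps $b_n$. In particular, it is Darboux integrable.
\end{theorem}

{\bf Proof}. Since $W[J_{n+1}]=W[J_n]$, the element $B_n=U[J_{n+1}]^{-1}U[J_n]$ satisfies~(\ref{laxb}). Using~(\ref{gen}), regard $B_n$ as a function of the independent variables $x,\gamma_n,\lambda_n,J_n,J_{n,x},\dots$ Suppose it depends on $\partial_x^kJ_n$, with $k\geqslant0$ maximal. Then the left-hand side of~(\ref{laxb}) depends on $\partial_x^{k+1}J_n$, while the right-hand side does not. Hence $B_n$ depends only on $x,\gamma_n,\lambda_n$. The same is true of $b=\gamma_n^{-1}B_n\gamma_n$ and $M=\lambda_n^{-1}b$.

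By~(\ref{gauge}), $J_{n+1}-J_n=[\pi(B_n),f]$. Equation~(\ref{lax}), which is equivalent to~(\ref{laxb}), takes the form
$$
\frac{\partial M}{\partial x}+\frac{\partial M}{\partial\gamma_n}(J_n\gamma_n)+\frac{\partial M}{\partial\lambda_n}\left([\pi(b),\xi_n]\lambda_n\right)=X_{\xi_n}(M).
$$
Only the second term contains $J_n$, so $M$ does not depend on $\gamma_n$. For fixed $x$ and $\lambda_n$ the remaining identity is affine in $\xi_n$, and $\xi_n$ runs over an open subset of $\g_{-1}$. Its constant term gives $\partial M/\partial x=0$. Its linear term says that all fields $X_\xi$, $\xi\in\g_{-1}$, are tangent to the graph of $b$. $\Box$

\medskip
Next we determine which values an admissible map can take. For $\beta\in N_+$ let $c(\beta)$ be the dimension of its orbit under conjugation by $G_0$, and let
$$
\ell(\beta)=\dim P_-\beta P_--\dim P_-=\dim\n_--\dim(\n_-\cap\beta^{-1}\n_-\beta).
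$$
The second equality follows by passing to orthogonal complements. The numbers $c(\beta)$ and $\ell(\beta)$ are the dimensions of the $G_0$-orbit and of the $P_-$-orbit of the point $P_-\beta\in P_-\backslash G$. Hence
\begin{equation}
\label{ineq}
\dim G_0\cdot\pi(\beta)\leqslant c(\beta)\leqslant\ell(\beta).
\end{equation}
We call $\beta$ {\it rigid} if $c(\beta)=\ell(\beta)$.

\begin{proposition}\label{proprig}
For $\beta\in N_+$ and $\lambda_0\in G_0$ the following conditions are equivalent:

{\rm(i)} $\beta$ is rigid;

{\rm(ii)} for every $\xi\in\g_{-1}$ there is $a\in\g_0$ such that $\beta(\xi+a)\beta^{-1}\in\p_-$;

{\rm(iii)} $\beta=b(\lambda_0)$ for some admissible map $b$.
\end{proposition}

{\bf Proof}. Condition (ii) says that the vector fields of $\g_{-1}$ on $P_-\backslash G$ are tangent at $P_-\beta$ to the $G_0$-orbit. By equivariance they are then tangent to it everywhere, and so are their commutators. Thus (ii) is equivalent to (i).

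By~(\ref{field}), the local dressing orbit $O$ of $(\lambda_0,\beta)$ has dimension $\ell(\beta)$. The rank of its projection to $G_0$ is the rank of the map $\xi\mapsto(\beta\xi\beta^{-1})_0$ on $\n_-$. The transpose of this map is $\g_0\ni a\mapsto\beta^{-1}a\beta-a$, which has rank $c(\beta)$. So $\beta$ is rigid if and only if the projection $O\to G_0$ is an immersion. This holds if $O$ lies in a graph, and hence (iii) implies (i).

Conversely, let $\beta$ be rigid. Choose a subspace $\mathfrak s\subset\g_0$ such that $\lambda_0\mathfrak s$ is complementary to the projection of the tangent space of $O$. By the inverse function theorem, the points $(\lambda\exp s,\beta')$ with $(\lambda,\beta')\in O$ and small $s\in\mathfrak s$ form the graph of a map near $\lambda_0$. The fields~(\ref{field}) are invariant under right translations of $\lambda$, so this map is admissible. $\Box$

\begin{theorem}\label{thuniq}
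Let a system $u^i_{n+1,x}-u^i_{n,x}=F^i(x,u_n,u_{n+1},u_{n,x})$, in which no $F^i$ vanishes identically, have all $y$-integrals of~(\ref{toda}) as $n$-integrals. Then it coincides with~(\ref{hab}) after a renumbering of the nodes and constant shifts of $u^i$.
\end{theorem}

{\bf Proof}. By Theorem~\ref{thclass}, the system comes from an admissible map $b$. For generic $\lambda$ all components of $\pi(\beta)$, $\beta=b(\lambda)$, are non-zero. Here $P_-$ is a Borel subgroup. So $\beta\in P_-wP_-$ for an element $w$ of the Weyl group, and $\ell(\beta)$ is the length of $w$.

Every simple reflection $s_i$ occurs in $w$. Otherwise $\beta$ would lie in the parabolic subgroup generated by $P_-$ and the other simple reflections, and $\pi(\beta)$ would have no $e_i$-component. On the other hand, $\ell(\beta)=c(\beta)\leqslant r$. Hence $w=s_1\cdots s_r$ after a renumbering. The products
$$
\exp(t_1e_1)\cdots\exp(t_re_r),\quad t_i\ne0,
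$$
give an open $G_0$-orbit in the Bruhat cell of $w$. The cell is irreducible and $\beta$ is rigid, so $\beta$ is such a product.

Write $\lambda=\exp\sum v^jh_j$. For $\xi=f_j$, the components of degrees $0$ and $1$ in~(\ref{field}) give
$$
\dot v^k=\delta_{jk}t_j,\qquad\sum_i\dot t_ie_i=t_j^2e_j+\sum_{i<j}a_{ij}t_it_je_i.
$$
So admissibility means that $t_i=c_i\exp(v^i+\sum_{j>i}a_{ij}v^j)$ with constants $c_i\ne0$. Since $v^i=u^i_{n+1}-u^i_n$, system~(\ref{sd}) is~(\ref{hab}) with the right-hand sides multiplied by $c_i$. The Cartan matrix is non-degenerate, so shifts of $u^i$ remove these constants. $\Box$

\section{Autonomous discretizations}\label{saut}

By an {\it autonomous integral preserving discretization} of~(\ref{nat}) we mean a family of systems
$$
J_{n+1}-J_n=\eps F(x,\gamma_n,\gamma_{n+1},J_n,\eps),\qquad F(x,\gamma,\gamma,J,0)=[\gamma e\gamma^{-1},f],
$$
each of which has all $y$-integrals of~(\ref{nat}) as $n$-integrals. Here $F$ is holomorphic near a point with $\gamma_{n+1}=\gamma_n$ and $\eps=0$. By Theorem~\ref{thclass}, such systems are Darboux integrable.

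\begin{proposition}\label{propcrit}
An autonomous integral preserving discretization exists if and only if $e=\pi(\beta)$ for a rigid $\beta\in N_+$.
\end{proposition}

{\bf Proof}. Given $\beta$, take an admissible map with $b(1)=\beta$ and use $b^\eps$ in~(\ref{sd}). Conversely, Theorem~\ref{thclass} assigns to each member of the family an admissible map. Its value $\beta_\eps$ at $1$ is rigid. As $\ad f$ is injective on $\g_1$, we have $\pi(\beta_\eps)/\eps\to e$. The orbit $G_0\cdot e$ is an open cone, so for small $\eps$ some $G_0$-conjugate of $\beta_\eps$ projects to $e$. $\Box$

\medskip
We call such an element $\beta$ a {\it rigid lift} of $e$, and we give two constructions of rigid lifts. For $i\in S$ let $G^i$ be the Levi subgroup obtained by deleting all other marked nodes, and let $\n_+^i$ be the positive part of its Lie algebra. Call the node $i$ {\it tame} if $\dim\n_+^i\leqslant\dim\g_1^i+1$. Consider the component of the diagram of $G^i$ that contains $i$. The node is tame if it has coefficient $1$ in the highest root of this component, or if it is the only node adjacent to the affine node of this component.

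\begin{proposition}\label{proptame}
If all marked nodes are tame, then $e$ has a rigid lift.
\end{proposition}

{\bf Proof}. Let $e=\sum e^i$, $e^i\in\g_1^i$. We first find $\beta_i\in N_+\cap G^i$ with $\pi(\beta_i)=e^i$ and $\ell(\beta_i)\leqslant\dim\g_1^i$. The number $\ell(\beta_i)$ can be computed in the flag variety of $G^i$, which has dimension $\dim\n_+^i$. If $\n_+^i=\g_1^i$, take $\beta_i=\exp e^i$.

Otherwise the components of degrees $\pm2$ of the Lie algebra of $G^i$ are spanned by root vectors $e_\vartheta$ and $f_\vartheta$. The function $g\mapsto(gf_\vartheta g^{-1},f_\vartheta)$ on $G^i$, defined by the Killing form, is semi-invariant under $P_-\cap G^i$ on both sides. At $g=\exp(e^i+ze_\vartheta)$ it is a polynomial in $z$ of degree exactly two. A root of this polynomial gives an element $\beta_i$ outside the open double coset, as required.

Let $\beta$ be the product of the $\beta_i$ in any order. The inclusion $P_-gg'P_-\subset P_-gP_-g'P_-$ shows that $\ell$ is subadditive. Hence $\ell(\beta)\leqslant\dim\g_1=\dim G_0\cdot e$, and $\beta$ is rigid by~(\ref{ineq}). $\Box$

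\begin{proposition}\label{propherm}
Let $\theta\in\g_0$ be such that $\ad\theta$ is diagonalizable with eigenvalues in $\{-1,0,1\}$. Suppose that $e=e'+e''$, where $[\theta,e']=e'$ and $[\theta,e'']=-e''$. Then $\exp e'\exp e''$ is a rigid lift of $e$.
\end{proposition}

{\bf Proof}. Put $A=\ad e'$ and $C=\ad e''$; then $A^3=C^3=0$. Let $\xi\in\g_{-1}$. The element $\frac12(C^2-A^2)\xi$ of $\g_1=[e,\g_0]$ lies in the sum of the $(\pm1)$-eigenspaces of $\ad\theta$. The operator $\ad e$ interchanges this sum and the centralizer of $\theta$. So there is $z\in\g_0$ commuting with $\theta$ such that $(A+C)z=\frac12(C^2-A^2)\xi$. Since $A^2z=C^2z=0$, we get
\begin{multline*}
(\exp C)(\xi+z-C\xi)=\xi+z+Cz-\tfrac12C^2\xi=\\
=\xi+z-Az-\tfrac12A^2\xi=\exp(-A)(\xi+z+A\xi).
\end{multline*}
Thus condition (ii) of Proposition~\ref{proprig} holds with $a=z-C\xi$. $\Box$

\begin{theorem}\label{thaut}
For every integral $\mathfrak{sl}_2$-embedding into a simple Lie algebra of type $A$, $C$, $G_2$, $F_4$ or $E_6$, system~(\ref{nat}) has an autonomous integral preserving discretization, and this discretization is Darboux integrable.
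\end{theorem}

{\bf Proof}. We have to find a rigid lift of $e$. In type $A$ all nodes are tame.

In type $C$ let $V=\bigoplus V_k$ be the defining representation, graded by $h/2$. The sizes of the Jordan blocks of $e$ all have the same parity. If they are even, let $\theta$ act on $V_k$ as $\frac12(-1)^{k-1/2}$. If they are odd, each size has even multiplicity, so $V=L\oplus L^*$ with $\mathfrak{sl}_2$-stable Lagrangian summands. In this case let $\theta$ act as $\frac12(-1)^k$ on $L\cap V_k$ and as $-\frac12(-1)^k$ on $L^*\cap V_k$. In both cases $\theta\in\g_0$ anticommutes with $e$, and Proposition~\ref{propherm} applies.

For the exceptional algebras we use the tables of weighted Dynkin diagrams~\cite[Ch.~8]{CM}. In Bourbaki's numbering, the non-principal integral embeddings have the following sets $S$:
\begin{align*}
G_2:&\quad\{2\};\\
F_4:&\quad\{1\},\ \{1,2\},\ \{2,4\},\ \{1,2,4\},\ \{2\},\ \{4\};\\
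E_6:&\quad\{2\},\ \{1,6\},\ \{2,4\},\ \{1,2,6\},\ \{1,4,6\},\ \{1,2,4,6\},\ \{1,2,3,5,6\},\ \{4\}.
\end{align*}
For the principal embeddings, and for all these sets except $\{2\}$, $\{4\}$ in $F_4$ and $\{4\}$ in $E_6$, every marked node is tame.

In the three remaining cases we take $\beta$ in a subgroup whose Lie algebra contains the triple, and we decompose $\g$ into modules $U$ over this subalgebra. Condition (ii) holds for $\g$ if and only if it holds for each summand, in the following form: for every $\xi\in U_{-1}$ there is $a\in U_0$ with $\beta(\xi+a)\in U_{\leqslant0}$.

For $F_4$ with $S=\{4\}$ the triple is principal in the subalgebra $\mathfrak{sl}_3$ of the short simple roots. The summands are trivial modules, the adjoint module, $S^2\mathbb C^3$ and its dual. All of them occur in $\mathfrak{sp}_6$. The rigid lift constructed above for Jordan type $(3,3)$ in $\mathfrak{sp}_6$ lies in $SL(L)=SL_3$. Hence it is rigid in $F_4$ too.

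In the other two cases, the orbits $F_4(a_3)$ and $D_4(a_1)$, the triple has Jordan type $(5,3)$ in the subalgebra $\mathfrak{so}_8$. The summands are trivial modules, the adjoint module and the three eight-dimensional modules. The marked nodes of $D_4$ are $1,3,4$. By the proof of Proposition~\ref{proptame}, $\beta=\exp e^1\exp e^3\exp e^4$ is rigid for $\mathfrak{so}_8$. In an eight-dimensional module $U$, one of $e^1,e^3,e^4$ annihilates $U_{-1}\oplus U_0$ and the other two have square zero. This is immediate for the vector representation and follows by triality for the others. Denote these two elements by $e^j$ and $e^k$, $j<k$. Then $\beta(\xi-e^k\xi)=\xi+e^j\xi\in U_{\leqslant0}$ for all $\xi\in U_{-1}$. $\Box$

\medskip
The next theorem shows that the dependence on $n$ in Theorem~\ref{thconv} cannot be avoided in general.

\begin{theorem}\label{thno}
Let $\g=\mathfrak{so}_{17}$, and let $e$ have Jordan blocks of sizes $7,5,5$. Then system~(\ref{nat}) has no autonomous integral preserving discretization.
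\end{theorem}

{\bf Proof}. The components $V_{-3},\dots,V_3$ of $V=\mathbb C^{17}$ have dimensions $d_k=1,3,3,3,3,3,1$, so $\dim G_0=1+9+9+3=22$. A rigid lift $\beta$ of $e$ would satisfy $\ell(\beta)\leqslant22$. We show that this is impossible.

{\it Step 1: arrows.} The group $P_-$ stabilizes the decreasing filtration $\mathcal F_k=\bigoplus_{j\leqslant-k}V_j$. We have $(\mathcal F_k,\mathcal F_l)=0$ for $k+l>0$. The {\it level} of a vector is the largest $k$ such that it lies in $\mathcal F_k$. By the Bruhat decomposition, there is a basis $v_{-8},\dots,v_8$ with $(v_i,v_j)=\delta_{i,-j}$ that is adapted to both $\mathcal F$ and $\beta^{-1}\mathcal F$.

To each $v_i$ assign an arrow $k\to l$, where $k$ and $l$ are the levels of $v_i$ and $\beta v_i$. Exactly $d_k$ arrows start at $k$, and $d_k$ arrows end at $k$. The arrow of $v_{-i}$ is $-k\to-l$. Let $s_k$ be the number of loops $k\to k$; then $s_k=s_{-k}$ and $s_0$ is odd. Let $\delta_k$ be the number of descending arrows that pass strictly over $k$; the number of such ascending arrows is $\delta_{-k}$.

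Let $\phi_k$ be the number of descending arrows that cover the segment $[k-1,k]$. The number of such ascending arrows is the same, so $\phi_k=\phi_{1-k}$. Also, $\phi_k$ is the rank of $\beta\colon\mathcal F_k\to V/\mathcal F_k$, which is at least the rank of $e$ on $V_{-k}$. Hence $\phi_3=1$, $s_3=0$ and $\phi_1,\phi_2\geqslant3$.

At level $k$, exactly $\phi_k-\delta_k$ descending arrows start and $\phi_{k+1}-\delta_k$ end. For ascending arrows these numbers are $\phi_{k+1}-\delta_{-k}$ and $\phi_k-\delta_{-k}$. With $\sigma_k=\phi_k+\phi_{k+1}$ we get
\begin{equation}
\label{bal}
d_k-s_k=\sigma_k-\delta_k-\delta_{-k}.
\end{equation}

{\it Step 2: a formula for $\ell(\beta)$.} Identify $\g$ with $\Lambda^2V$. Then $\ell(\beta)$ counts the unordered pairs of arrows $k\to l$, $k'\to l'$ of distinct basis vectors with $k+k'>0\geqslant l+l'$. Negating the second arrow, we obtain $2\ell(\beta)=Q-\phi_1$, where $Q$ counts the ordered pairs with $k>k'$ and $l\leqslant l'$.

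There are as many pairs of arrows with a common start as with a common end. So $Q$ is a weighted count of unordered pairs: the weight is $1$ if $(k-k')(l-l')<0$, is $\frac12$ if exactly one of the two factors vanishes, and is $0$ otherwise. There are three kinds of pairs.

A loop at $k$, paired with all other arrows, contributes $\delta_k+\delta_{-k}+d_k-s_k=\sigma_k$.

A descending and an ascending arrow have weight $1$ if they cover a common segment; there are $\sum\phi_k^2-\sum\delta_k\delta_{-k}$ such pairs. They have weight $\frac12$ if they have a common start or a common end. By~(\ref{bal}), the total for this kind is
\begin{multline*}
\sum_k\Big(\phi_k^2-\delta_k\delta_{-k}+\tfrac12(\phi_k-\delta_k)(\phi_{k+1}-\delta_{-k})+\tfrac12(\phi_{k+1}-\delta_k)(\phi_k-\delta_{-k})\Big)=\\
=\tfrac12\sum_k\sigma_k(d_k-s_k).
\end{multline*}

Pairs of descending arrows and pairs of ascending arrows contribute equally. Their joint contribution $\Delta$ is computed on descending arrows alone. A pair sharing its start or its end, but not both, adds $1$ to $\Delta$. A strictly nested pair adds $2$.

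Thus $Q=\frac12\sum\sigma_k(d_k+s_k)+\Delta$, which gives
$$
2\ell(\beta)=4+6\phi_1+6\phi_2+\phi_1(s_0-1)+(\phi_1+\phi_2)s_1+(1+\phi_2)s_2+\Delta.
$$

{\it Step 3: the possible arrows.} If $\ell(\beta)\leqslant22$, then $\phi_1=\phi_2=3$, $s_0=1$, $s_1=0$ and $4s_2+\Delta\leqslant4$. By~(\ref{bal}),
$$
\delta_0=2,\qquad\delta_1+\delta_{-1}=3,\qquad\delta_2+\delta_{-2}=1+s_2.
$$
Replacing $\beta,e$ by $\beta^{-1},-e$ reverses all arrows, so we may assume that $\delta_1\leqslant1$. In the two cases below we list descending arrows only.

Let $\delta_1=0$. Three arrows end at $1$, and there is one arrow $1\to0$. Three more arrows, two from $1$ and one from $0$, end at $-2$ or $-3$. The arrow $1\to0$ adds $2$ to $\Delta$, so $s_2=0$. If $\delta_2=1$, then $\delta_{-2}=0$; the arrows ending at $1$ add $2$ and those ending at $-2$ add $2$, so $\Delta\geqslant6$. Hence $\delta_2=0$ and $\delta_{-2}=1$. The combination $1\to-3$, $1\to-2$, $0\to-2$ would add $4$. So there is an arrow $0\to-3$, and
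\begin{equation}
\label{casea}
\beta\mathcal F_3\subset\mathcal F_2,\qquad\beta\mathcal F_2\subset\mathcal F_1,\qquad\beta^{-1}\mathcal F_3\subset\mathcal F_0.
\end{equation}

Let $\delta_1=1$. Of the three arrows covering $[1,2]$, two end at $1$ and one passes over $1$. At most one of them starts at $3$, and in each case they add at least $2$ to $\Delta$. So $s_2=0$. Consider the arrow passing over $1$ together with the four arrows that start at $1,1,0,-1$. These five arrows end at $0,-1,-2,-2$ and $-2-\delta_{-2}$, in some order, and they add at most $2$.

If the two arrows from $1$ had the same end, it would be $-2$. There would then be an arrow $0\to-1$ nested in both, which adds $4$. So their ends differ, which adds $1$. Consequently the arrows ending at $-2$ have distinct starts, which adds $1$ if there are two of them and $3$ if there are three. It follows that $\delta_{-2}=1$, $\delta_2=0$, and no two of the five arrows are strictly nested. This forces the arrows $2\to0$ and $-1\to-3$, so
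\begin{equation}
\label{caseb}
\beta\mathcal F_3\subset\mathcal F_2,\qquad\beta\mathcal F_2\subset\mathcal F_0,\qquad\beta^{-1}\mathcal F_3\subset\mathcal F_1.
\end{equation}

{\it Step 4: contradiction.} Let $v$ span $\mathcal F_3=V_{-3}$. The polynomial $q(t)=(v,\beta^tv)$ is even. It has degree six, with leading coefficient $(v,e^6v)/6!\ne0$. But each of~(\ref{casea}) and~(\ref{caseb}) implies that
$$
q(0)=(v,v),\quad q(1)=(v,\beta v),\quad q(2)=(\beta^{-1}v,\beta v),\quad q(3)=(\beta^{-1}v,\beta^2v)
$$
all vanish. So $q$ has seven roots, which is impossible. $\Box$

\begin{remark}
\rm
Theorems~\ref{thmain}--\ref{thpd} cover all systems~(\ref{nat}), but our list of those with an autonomous discretization is not complete. Propositions~\ref{proptame} and~\ref{propherm} also apply to many integral embeddings into $\mathfrak{so}_N$, $E_7$ and $E_8$. For the remaining embeddings into these algebras, other than that of Theorem~\ref{thno}, we have not decided whether the condition of Proposition~\ref{propcrit} holds.
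\end{remark}

\end{document}
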